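\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\cd}{{\bf CD}}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Failure of the subformula property in the intuitionistic logic of constant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no sequent or hypersequent calculus for the intuitionistic logic of constant domains with finitely many schematic rules has the subformula property. Even if all admissible rules of a given quantifier rank are allowed, there is no computable bound on the depth of the formulas needed to prove a theorem. This establishes, in a stronger form, a claim made by L\'opez-Escobar in 1983. We also prove that interpolation cannot be restored by any family of connectives and generalized quantifiers of bounded arity.
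\end{abstract}

\section{Introduction}

Our main theorem is that the intuitionistic logic of constant domains cannot be given a Gentzen system with the subformula property. A second theorem shows that the failure of interpolation in this logic survives the addition of any finite stock of connectives and generalized quantifiers.

The logic, called \cd, goes back to Grzegorczyk \cite{Grz}. G\"ornemann \cite{Gor} showed that it is axiomatized over intuitionistic predicate logic by
\[
(D)\qquad \forall x(A\vee B)\to(A\vee\forall xB)\qquad(x\mbox{ not free in }A).
\]
L\'opez-Escobar \cite{LE81} proposed a sequent calculus for it, but Fitting observed that cut cannot be eliminated from that calculus. L\'opez-Escobar \cite{LE83} then argued that no finite set of rules, each analysing formulas to a bounded depth, could succeed. Mints found a missing case in this argument; his review is reproduced in \cite{MOU}.

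The closest earlier result is due to Mints, Olkhovikov and Urquhart \cite{MOU}. They refuted interpolation for \cd, and concluded that it has no calculus in which interpolants pass from the premises of each rule to its conclusion. (Akbar Tabatabai and Jalali \cite{TJ} develop this kind of argument for propositional logics.) That leaves the original question open, because the subformula property does not require interpolation. For instance, the four-valued propositional G\"odel logic lacks interpolation \cite{Mak}, yet has a cut-free hypersequent calculus \cite{CF}. There are also calculi for \cd\ without the cut rule, due to Kashima and Shimura \cite{KS}, Fiorentini and Miglioli \cite{FM}, and Fitting \cite{Fit14}; the last uses sequents nested to arbitrary depth. The question is whether finitely many rules on ordinary sequents, or on hypersequents, can keep all proofs within the subformulas of the end formula.

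We show that they cannot, and that much weaker requirements also fail. Measure the depth of a formula by counting nested implications and blocks of like quantifiers. Fix $r$, and allow every admissible rule of \cd\ of quantifier rank at most $r$, including cut. Then there are theorems of depth $5$ whose proofs need formulas of arbitrarily large depth (Theorem \ref{main}). The depth needed is not bounded by any computable function of the theorem (Theorem \ref{noncomp}). Thus analytic cuts, cuts on lattice combinations of subformulas, and boundedly nested sequents are all insufficient. Nothing is assumed about the treatment of contexts, and the rules need not be derivable. The property refuted is a weak first-order relative of the bounded proof property of Bezhanishvili and Ghilardi \cite{BG}.

Our second result concerns extensions of the language. In quantified modal logic, where Fine \cite{Fine} refuted interpolation, the property has been recovered by adding propositional quantifiers \cite{Fit02} or hybrid binders \cite{ABM}. For \cd, Olkhovikov and Badia \cite{OB} showed that adding co-implication does not recover it. Theorem \ref{interp} shows that no family of operators on Kripke models does so, as long as each binds a bounded number of individual variables in each argument. This contains the non-interpolation theorems of \cite{MOU} and \cite{OB}.

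Some of our tools are adapted from elsewhere. The marked forests below are a many-coordinate variant of the back-and-forth trees of computable structure theory \cite{HW}. Bijections that preserve the properties of short tuples come from Hella \cite{Hella}. The substitution used for admissible rules is in the spirit of Ghilardi's work on unification \cite{Ghi}.

Section \ref{smodel} fixes the semantics and the notion of derivation, and Section \ref{scounter} gives the hard formulas. Sections \ref{sforest} and \ref{skripke} build a Kripke model that refutes one of them, although to shallow formulas its domain appears constant. Section \ref{sadm} deals with admissible rules. The two refutations are completed in Sections \ref{ssub} and \ref{sint}; the latter uses only the semantics from Section \ref{smodel}.

\section{Model theory and derivations}\label{smodel}

The language $L$ has $\wedge,\vee,\to,\bot,\forall,\exists$ and countably many predicate letters of each arity, including arity $0$. It has no function symbols or equality, and $\neg A$ means $A\to\bot$. We rename bound variables freely. A formula with individuals $\bar d$ assigned to its free variables is called a \emph{sentence}, and written $B(\bar d)$.

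A \emph{Kripke model} is a quasi-ordered set of states $w$ with non-empty domains $D_w$, in which domains and extensions of predicate letters increase along the order. Forcing is defined as usual. The clauses for $\wedge,\vee,\bot,\exists$ are \emph{pointwise}: they are the classical clauses, applied at the given state. The clauses for $\to$ and $\forall$ range over all later states. A \emph{G-model} is a Kripke model with constant domain, and there $\forall$ is pointwise too. A formula is \emph{valid} if it is forced at all states of all G-models under all assignments. The valid formulas are exactly the theorems of \cd\ \cite{Gor}.

\begin{definition}
Atoms and $\bot$ have \emph{depth} $0$. The depth of $A\wedge B$ and of $A\vee B$ is the maximum of the depths of $A$ and $B$, and that of $A\to B$ is one more. If $A$ does not begin with $\forall$, the depth of $\forall x_1\dots\forall x_mA$ is one more than that of $A$, and similarly for $\exists$.
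\end{definition}

A subformula is never deeper than the whole. Bounding the depth restricts neither the length of a formula nor its number of variables.

A \emph{substitution} $\sigma$ assigns to each $m$-place letter $P$ a formula $\sigma P(x_1,\dots,x_m)$, which may have further free variables, called \emph{parameters}. It acts on formulas in the usual way, avoiding capture. A \emph{rule} is a figure $\pi_1,\dots,\pi_l/\kappa$ made of formulas, with $l\ge0$. Its \emph{rank} is the greatest number of nested quantifiers in these formulas. It is \emph{admissible} if, for every $\sigma$, the formula $\sigma\kappa$ is valid whenever all the $\sigma\pi_j$ are. Parameters of $\sigma$ may coincide with free variables of the rule.

\begin{definition}
Let $r\ge1$. An \emph{$r$-derivation} is a finite sequence of formulas in which each member is either
\begin{enumerate}
\item $\forall xB$, where $B$ occurs earlier; or
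\item $\sigma\kappa$, where $\pi_1,\dots,\pi_l/\kappa$ is an admissible rule of rank at most $r$, and all the $\sigma\pi_j$ occur earlier.
\end{enumerate}
Its \emph{depth} is the greatest depth of its members.
\end{definition}

The usual Hilbert system for \cd\ has rank $1$, so every theorem has an $r$-derivation.

Gentzen systems fit into this scheme. Read a sequent $\Gamma\Rightarrow\Delta$ as $\bigwedge\Gamma\to\bigvee\Delta$, and a hypersequent as the disjunction of its components. Read a nested sequent in the same way, with its children as additional disjuncts on the right. By a \emph{schematic rule} we mean, as usual, a finite figure with metavariables for formulas, contexts and individual variables, subject only to eigenvariable conditions. The contexts may be of prescribed shapes, such as lists of implications.

Consider one application of a schematic rule that preserves validity. Replace the formula metavariables by predicate letters applied to the displayed variables, and the arbitrary formulas in the contexts by propositional letters. Then quantify the premises universally over their eigenvariables. The result is an admissible rule, whose rank does not depend on the size of the contexts. Hence, for any finite set of validity-preserving schematic rules, there is an $r$ such that all proofs translate into $r$-derivations.

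Rules with side conditions on predicate letters are not covered. An example is the rule that introduces a fresh letter to abbreviate a formula; it is not closed under substitution, and can hide formulas of any depth.

\section{The counterexample}\label{scounter}

Fix $r\ge1$ and put $s=r+1$. In this section and the next, $\bar u,\bar x,\bar v$ are $s$-tuples. Let $\Gamma(a,b)$, with free variables $a,b$, be the conjunction of the following formulas:
\begin{align*}
(\Gamma1)\quad&\forall yz\,\bigl(Syz\wedge(Qy\to Qz)\to Qy\bigr),\\
(\Gamma2)\quad&\forall yz\bar u\bar x\bar v\,\bigl(Syz\wedge Qy\wedge Ry\bar u\bar x\bar v\to Rz\bar u\bar x\bar v\vee Qz\bigr),\\
(\Gamma3)\quad&Wa\dots a\ \wedge\ \forall\bar u\bar x\,\bigl(W\bar u\to Qa\vee\exists\bar v(Ra\bar u\bar x\bar v\wedge W\bar v)\bigr),\\
(\Gamma4)\quad&\forall\bar u\,Vb\bar u\ \wedge\ \forall yz\bar u\,\bigl(Syz\wedge\forall\bar x\exists\bar v(Rb\bar u\bar x\bar v\wedge Vz\bar v)\to Vy\bar u\bigr),\\
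(\Gamma5)\quad&\neg Vaa\dots a.
\end{align*}
Put
\[
\Theta_n=\bigl(\Gamma(z_0,z_n)\wedge Sz_0z_1\wedge\dots\wedge Sz_{n-1}z_n\bigr)\to Qz_0 .
\]
This formula has depth $5$ for every $n$.

Think of $R$ as a game: at $\bar u$ the opponent plays $\bar x$, and we must answer with some $\bar v$. By $(\Gamma3)$ we can play forever in the game indexed by $a$. By $(\Gamma4)$ and $(\Gamma5)$ we cannot survive $n$ rounds in the game indexed by $b$. The first two formulas pass the game along a chain of $n$ later states.

\begin{lemma}\label{valid}
$\Theta_n$ is valid.
\end{lemma}

{\bf Proof.} Suppose that a state $w_0$ of a G-model forces $\Gamma(t_0,t_n)$ and all $St_jt_{j+1}$, but not $Qt_0$. Given $j<n$ and $w_j\ge w_0$ not forcing $Qt_j$, $(\Gamma1)$ yields $w_{j+1}\ge w_j$ forcing $Qt_j$ but not $Qt_{j+1}$. Let $R_j$ be the set of $(\bar u,\bar x,\bar v)$ with $w_j\Vdash Rt_j\bar u\bar x\bar v$. Persistence and $(\Gamma2)$ at $w_{j+1}$ give $R_j\subseteq R_{j+1}$.

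Let $X$ be the extension of $W$ at $w_0$. By $(\Gamma3)$, for every $\bar u\in X$ and every $\bar x$ there is $\bar v\in X$ with $(\bar u,\bar x,\bar v)\in R_0\subseteq R_n$. Since the domain is constant, $(\Gamma4)$ and downward induction on $j$ give $w_n\Vdash Vt_j\bar u$ for all $\bar u\in X$. As $(t_0,\dots,t_0)\in X$, the case $j=0$ contradicts $(\Gamma5)$. \qed

\section{Marked forests}\label{sforest}

Fix $n\ge2$, and put
\[
k=n-2,\qquad h=2n-2.
\]
We need two versions of the game, one won and one lost, that are hard to tell apart.

A \emph{forest} is a set of nodes with heights in $\{0,\dots,h\}$, in which every node of height $j<h$ has a parent of height $j+1$. The nodes of height $h$ are the \emph{tops}, and each top determines a tree. A \emph{subforest} is a subset closed under parents. A \emph{position} of height $j$ is a set of $s$ nodes of height $j$ from $s$ different trees. If $j<h$, the parents of these nodes form a position, the \emph{parent} of the given one, which is its \emph{child}. A \emph{marked forest} is a forest with some positions marked, in such a way that no position is marked together with its parent.

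Consider the finite marked forests with $s$ named tops $c_1,\dots,c_s$ that form the only marked position of height $h$. This class is closed under substructures. Two members can be amalgamated over a common substructure by taking their union and marking no further positions. By Fra\"iss\'e's theorem \cite[Theorem 7.1.2]{Hodges}, the class has a countable limit $D$. Thus every member of the class that extends a finite substructure of $D$ embeds in $D$ over that substructure, and isomorphisms between finite substructures of $D$ extend to automorphisms. Let $D^-$ result from $D$ by removing the trees of $c_1,\dots,c_s$. It has no marked position of height $h$.

\begin{lemma}\label{ext}
Let $Y$ be a finite subforest of $D$. Let $Z$ be a finite marked forest extending $Y$, with the same marks on $Y$, in which every marked position of height $h$ lies in $Y$. Then $Z$ embeds in $D$ over $Y$. If $Y\subseteq D^-$, it embeds in $D^-$ over $Y$.
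\end{lemma}

{\bf Proof.} Amalgamate $Z$ and $Y\cup\{c_1,\dots,c_s\}$ over $Y$, and embed the result in $D$ over the latter set. The new tops go to tops other than the $c_i$. \qed

In particular, every unmarked position of positive height has a marked child, which lies in $D^-$ if the position does. Also, $D^-$ has infinitely many tops. Choose distinct tops $t_0,\dots,t_n$ in $D^-$, and put $F=\{t_0,\dots,t_n\}$.

\begin{definition}
A \emph{$j$-map} is an isomorphism of forests between finite subforests of $D$ that includes the identity on $F$, and preserves both marks and their absence on positions of height at most $j$.
\end{definition}

\begin{lemma}\label{maps}
\begin{enumerate}
\item If $j<h$, every $(j+1)$-map extends to a $j$-map whose domain includes any given finite set. If the original range lies in $D^-$, the new range can be taken in $D^-$.
\item For every finite tuple $\bar a$ from $D^-$ there is a bijection $g:D^-\to D$, fixing $\bar a$, that restricts to an $h$-map on every subforest generated by $\bar a$, $F$ and at most $r$ further elements of $D^-$.
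\end{enumerate}
\end{lemma}

{\bf Proof.} {\it Part 1.} Let $f:Y\to Y'$ be the map, and $Z\supseteq Y$ a finite subforest. Form a copy of the forest $Z$ in which $Y$ is identified with $Y'$ by $f$. Positions in $Y'$ keep their marks. Mark a new position just when its original in $Z$ is marked and has height at most $j$. The parent of that original is unmarked and has height at most $j+1$. Hence the copy of the parent is unmarked, whether it is new or lies in $Y'$. So we have a marked forest, and Lemma \ref{ext} applies.

{\it Part 2.} Let $X$ be the subforest generated by $\bar a$ and $F$. Consider the forest isomorphisms from finite subforests of $D^-$ onto finite subforests of $D$ that include the identity on $X$, and preserve marks and their absence on positions meeting $X$. Such a map, or its inverse, can be extended as in Part 1, now marking a new position just when its original is marked and meets $X$. Lemma \ref{ext} applies because the parent of a position meeting $X$ also meets $X$, and no position of height $h$ meeting $X$ is marked. A back-and-forth construction gives a bijection $g:D^-\to D$ that is a union of such maps.

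In a subforest generated by $X$ and $r$ further elements, at most $r$ nodes of each height lie outside $X$. Since $s=r+1$, every position in it meets $X$. \qed

Let $\bar o=(t_0,\dots,t_0)$. Write $\bar u\rhd\bar x$ if $\bar x$ lists a position, and either $\bar u$ lists its parent, or its height is $h$ and $\bar u=\bar o$. Define $\rho(\bar u,\bar x,\bar v)$ to hold if
\[
\mbox{not }\bar u\rhd\bar x,\quad\mbox{or}\quad\bar x\rhd\bar v,\quad\mbox{or}\quad\bar x\mbox{ lists an unmarked position of height }0.
\]
Both $\rho$ and its complement are preserved by $0$-maps. Let ${\sf W}$ consist of $\bar o$ and the tuples listing marked positions in $D^-$. Put ${\sf V}_n=D^s$, and for $j<n$,
\[
{\sf V}_j=\{\bar u\in D^s\mid\forall\bar x\in D^s\ \exists\bar v\in{\sf V}_{j+1}\ \rho(\bar u,\bar x,\bar v)\}.
\]

\begin{lemma}\label{game}
\begin{enumerate}
\item For all $\bar u\in{\sf W}$ and $\bar x\in(D^-)^s$ there is $\bar v\in{\sf W}$ with $\rho(\bar u,\bar x,\bar v)$.
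\item $\bar o\notin{\sf V}_0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} For Part 1, if $\bar u\rhd\bar x$, then $\bar x$ lists an unmarked position. If its height is positive, let $\bar v$ list a marked child. In all other cases take $\bar v=\bar o$.

For Part 2, count $\bar o$ as an unmarked position of height $h+1=2n-1$. We show, for $l=1,\dots,n$, that no $\bar u$ listing an unmarked position of height $2l-1$ is in ${\sf V}_{n-l}$. Choose $\bar x$ listing a marked position with $\bar u\rhd\bar x$; for $\bar o$, take $(c_1,\dots,c_s)$. Then $\rho(\bar u,\bar x,\bar v)$ requires $\bar x\rhd\bar v$. If $l=1$, this is impossible. Otherwise $\bar v$ lists an unmarked position of height $2l-3$, and the inductive assumption applies. \qed

\section{An almost constant domain}\label{skripke}

Let $\Sigma$ be the group of all permutations of the set $D$ that fix $F$ pointwise. They need not respect the forest structure.

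\begin{definition}\label{model}
The Kripke model $\M$ is defined as follows.
\begin{enumerate}
\item The states are $(0,{\rm id})$ and the pairs $(i,\gamma)$ with $1\le i\le n$ and $\gamma\in\Sigma$. We call $i$ the \emph{level}, and write $w_i$ for $(i,{\rm id})$.
\item For $i,j\ge1$, $(i,\gamma)\le(j,\delta)$ holds if $j\ge i+2$, or if $j\in\{i,i+1\}$ and $\gamma=\delta$. The states above $w_0$ are $w_0$ itself and the states $w\ge w_1$.
\item The domain is $D^-$ at $w_0$, and $D$ elsewhere.
\item At $(i,\gamma)$, the true atoms in $S,Q,R,W,V$ are exactly these, with all arguments in the domain of the state:
\begin{itemize}
\item $St_jt_{j+1}$, for $j<n$;
\item $Qt_j$, if $j<i$;
\item $Rt_j\bar u\bar x\bar v$, if $i\ge j+2$, or if $i\in\{j,j+1\}$ and $\rho(\gamma\bar u,\gamma\bar x,\gamma\bar v)$;
\item $W\bar u$, if $i>0$ or $\bar u\in{\sf W}$;
\item $Vt_j\bar u$, if $j=n$, or if $i=n$ and $\gamma\bar u\in{\sf V}_j$.
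\end{itemize}
\item Every other letter denotes some relation on $F$, the same at all states. Any choice of these relations will do.
\end{enumerate}
\end{definition}

The relation $\le$ is a partial order, and distinct comparable states have different levels. The atoms persist. In particular, if some atom $Rt_j\bar u\bar x\bar v$ holds at level $i$, then $j\le i$, so all these atoms hold from level $i+2$ on.

\begin{lemma}\label{refute}
$w_0$ does not force $\Theta_n(t_0,\dots,t_n)$.
\end{lemma}

{\bf Proof.} Since $w_0$ forces each $St_jt_{j+1}$ but not $Qt_0$, it suffices to check $\Gamma(t_0,t_n)$.

If $j<n$ and $(i,\gamma)$ does not force $Qt_j$, then $(j+1,\gamma)$ is a later state forcing $Qt_j$ but not $Qt_{j+1}$. This gives $(\Gamma1)$. A state forcing $Qt_j$ but not $Qt_{j+1}$ has level $j+1$, where $Rt_j$ and $Rt_{j+1}$ agree. This gives $(\Gamma2)$. For $(\Gamma3)$, use Lemma \ref{game}(1) at $w_0$; all other states force $Qt_0$. The antecedent of the implication in $(\Gamma4)$ can hold only at level $n$, where the implication follows from the definition of ${\sf V}_j$. Finally, $(\Gamma5)$ follows from Lemma \ref{game}(2). \qed

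For $\gamma\in\Sigma$, the maps $(j,\delta)\mapsto(j,\delta\gamma^{-1})$ and $d\mapsto\gamma d$ form an automorphism of the part of $\M$ of positive level. Hence
\begin{equation}\label{sym}
(i,\gamma)\Vdash B(\bar d)\iff w_i\Vdash B(\gamma\bar d).
\end{equation}

\begin{lemma}\label{local}
Suppose that $i\ge1$, $i+j<n$, and $B$ has depth at most $j$. If $f$ is a $j$-map defined on $\bar d$, then $w_i\Vdash B(\bar d)$ if and only if $w_i\Vdash B(f\bar d)$.
\end{lemma}

{\bf Proof.} We use induction on $B$. At $w_i$, with $1\le i<n$, the atoms depend only on $\rho$ and on identity with elements of $F$, so the claim holds for them. The cases $\bot,\wedge,\vee$ are immediate. If $B$ begins with a quantifier, remove the whole block, leaving a formula of depth at most $j-1$. Both quantifiers are pointwise at $w_i$, and Lemma \ref{maps}(1), applied to $f$ and $f^{-1}$, matches witnesses and counterexamples.

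Let $B$ be $B_1\to B_2$. The states above $w_i$ are $w_i$, $w_{i+1}$ and all $(l,\gamma)$ with $l\ge i+2$. The inductive assumption, with $j-1$ in place of $j$, deals with the first two. For the rest, extend $f$ to some $\eta\in\Sigma$. By (\ref{sym}), $(l,\gamma)$ forces $B_m(f\bar d)$ just when $(l,\gamma\eta)$ forces $B_m(\bar d)$, for $m=1,2$. As $\gamma$ ranges over $\Sigma$, so does $\gamma\eta$. \qed

\begin{lemma}\label{pointwise}
For sentences of depth at most $k$, the quantifier $\forall$ is pointwise at every state of $\M$.
\end{lemma}

{\bf Proof.} Only $w_0$ needs attention. Suppose that $w_0\Vdash B(d,\bar a)$ for all $d\in D^-$, and let $d'\in D$. By Lemma \ref{maps}(1), the identity on the subforest generated by $\bar a$ and $F$ extends to a $k$-map $f$ with $fd'\in D^-$. Then $w_1\Vdash B(fd',\bar a)$ by persistence, and $w_1\Vdash B(d',\bar a)$ by Lemma \ref{local}, since $1+k<n$. So $B(d',\bar a)$ holds at all states above $w_1$. \qed

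The next lemma says that, to shallow sentences with few individuals outside a fixed tuple, the part of $\M$ above any state looks like a G-model.

\begin{lemma}\label{cone}
Let $w$ be a state and $\bar a$ a finite tuple from $D_w$. There are surjections $g_{w'}:D_w\to D_{w'}$ for $w'\ge w$, with $g_w$ the identity, such that the following hold. Let $B$ have depth at most $k$, let $\bar d$ be a tuple from $D_w$ with at most $r$ elements outside $\bar a$, and let $w'\ge w$.
\begin{enumerate}
\item If $w'\Vdash B(g_{w'}\bar d)$ and $w''\ge w'$, then $w''\Vdash B(g_{w''}\bar d)$.
\item If $B$ is $B_1\to B_2$, then $w'\Vdash B(g_{w'}\bar d)$ if and only if every $w''\ge w'$ that forces $B_1(g_{w''}\bar d)$ also forces $B_2(g_{w''}\bar d)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} If $w\ne w_0$, use identity maps. If $w=w_0$, use the bijection $g$ of Lemma \ref{maps}(2) for all $w'\ne w_0$. Only the case $w'=w_0$ then needs proof. By Lemma \ref{local},
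\[
w_1\Vdash B(\bar d)\iff w_1\Vdash B(g\bar d).
\]
Part 1 follows by persistence. For Part 2, note that $w_0$ forces an implication just when it holds materially at $w_0$ and is forced at $w_1$. \qed

Let ${\cal L}$ be the classical language with equality that has a relation symbol $[B]$ for each formula $B$ of $L$ of depth at most $k$. Its arguments correspond to the free variables of $B$, and we usually suppress them. Let ${\cal A}_i$ be the ${\cal L}$-structure on the domain of $w_i$ in which $[B]$ holds of the tuples at which $w_i$ forces $B$.

\begin{lemma}\label{categorical}
Every countable structure elementarily equivalent to ${\cal A}_i$ is isomorphic to it.
\end{lemma}

{\bf Proof.} Let $\eta$ be an automorphism of the marked forest $D$ fixing $F$ pointwise. The maps $(j,\gamma)\mapsto(j,\eta\gamma\eta^{-1})$ and $d\mapsto\eta d$ form an automorphism of $\M$ that fixes $w_i$. So $\eta$ induces an automorphism of ${\cal A}_i$. The substructures of $D$ generated by $F$ and an $m$-tuple have bounded size. By homogeneity, these automorphisms therefore have finitely many orbits on $m$-tuples, for each $m$. The lemma follows from the theorem of Engeler, Ryll-Nardzewski and Svenonius \cite[Theorem 7.3.1]{Hodges}. \qed

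\section{Admissible rules}\label{sadm}

Lemma \ref{cone} would suffice for rules that preserve truth in each G-model. An admissible rule tells us something only when its premises are valid, so we shall have to construct a new instance with valid premises. For this we need a stronger invariant than truth in $\M$.

A \emph{view} on a set $X$ is a pair $v=(w,f)$, where $w$ is a state of $\M$ and $f:X\to D_w$ is surjective. We write $v\Vdash B(\bar d)$ for $w\Vdash B(f\bar d)$. By Lemma \ref{pointwise}, both quantifiers are pointwise in a view, for sentences of depth at most $k$.

\begin{definition}
A \emph{scaffold} consists of a non-empty countable set $X$, a quasi-ordered set $U$, and for each $u\in U$ a set $\V_u$ of views on $X$, such that $u\le u'$ implies $\V_{u'}\subseteq\V_u$. For sentences over $X$ of depth at most $k$, define $u\models B$ as follows.
\begin{enumerate}
\item Atoms and $\bot$ are false, and $\wedge,\vee,\forall,\exists$ are pointwise.
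\item $u\models B\to C$ if $u'\models B$ implies $u'\models C$ for all $u'\ge u$, and all views in $\V_u$ force $B\to C$.
\end{enumerate}
A formula of depth at most $k$ is \emph{safe} if it holds at all points of all scaffolds under all assignments.
\end{definition}

Induction on $B$ shows that
\begin{equation}\label{persist}
\mbox{if }u\models B\mbox{, then every view in }\V_u\mbox{ forces }B.
\end{equation}
Using scaffolds with one point and one view, we see that a safe formula is forced by every view on a countable set, under every assignment.

\begin{lemma}\label{admissible}
Let $\pi_1,\dots,\pi_l/\kappa$ be an admissible rule of rank at most $r$. If all the $\sigma\pi_j$ are safe and $\sigma\kappa$ has depth at most $k$, then $\sigma\kappa$ is safe.
\end{lemma}

{\bf Proof.} Restrict $\sigma$ to the letters in the rule. Let $\bar z$ list its parameters and the free variables of the rule, and keep all bound variables distinct from $\bar z$. The letters $\alpha,\beta$ range over subformulas of the rule, and $\bar y$ lists the free variables of $\alpha$ outside $\bar z$. Thus $\bar y$ has length at most $r$, and $\sigma\alpha$ has depth at most $k$. Once values for $\bar z$ are fixed, statements about $\alpha$ refer to those values and to arbitrary values of $\bar y$.

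Adjoin new propositional letters $e,p,q_0,\dots,q_{n+1}$. For each $i\le n$ and each relation symbol $Y$ of ${\cal L}$, including equality, adjoin predicate letters $Y_i^+,Y_i^-$ of the same arity. The rule remains admissible, because any one instance uses only finitely many letters, which can be renamed.

\medskip
{\it Step 1: describing views.} Let $\varphi$ be an ${\cal L}$-sentence built from literals by $\wedge,\vee,\forall,\exists$. Obtain $\varphi_i$ by writing $Y_i^+$ for each unnegated $Y$, and $Y_i^-$ for each $\neg Y$. Consider these formulas, for all $i\le n$:
\begin{itemize}
\item[(H1)] $q_0$,\quad $\neg q_{n+1}$,\quad $q_{i+1}\to q_i$;
\item[(H2)] $\forall\bar x(Y_i^+\bar x\wedge Y_i^-\bar x\to q_{i+1})$ for each $Y$, and $q_i\to\varphi_i$ for each $\varphi$ true in ${\cal A}_i$.
\end{itemize}
In a G-model, call a state \emph{upper} if it forces $e$, and \emph{lower} otherwise. Suppose that the domain $X$ is countable, and that all upper states force (H1) and (H2).

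For each upper state $m$ there is a unique $i$ such that $m$ forces $q_i$ but not $q_{i+1}$. At $m$, the letters $Y_i^+$ and $Y_i^-$ are complementary, since $\forall\bar x(Y\bar x\vee\neg Y\bar x)$ is among the $\varphi$. Each $\varphi_i$ is evaluated pointwise. So the $Y_i^+$ make $X$ a classical model of the theory of ${\cal A}_i$, with equality interpreted as a congruence. By Lemma \ref{categorical}, the quotient is isomorphic to ${\cal A}_i$. We can therefore choose a view $v_m$ on $X$ such that, for all $B$ of depth at most $k$ and all assignments,
\begin{equation}\label{view}
m\Vdash[B]_i^+\iff v_m\Vdash B.
\end{equation}
Put
\[
B^*=\bigwedge_{i\le n}(q_i\to[B]_i^+\vee q_{i+1}),\qquad
B^\circ=\bigwedge_{i\le n}(q_i\to[B]_i^+\vee q_{i+1}\vee p).
\]
An upper state $m$ forces $B^*$ just when $v_{m'}\Vdash B$ for all $m'\ge m$. It forces $B^\circ$ just when this holds for all $m'\ge m$ not forcing $p$.

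Let $\sigma^*$ be the substitution $P\mapsto(\sigma P)^*$, and add the formulas
\begin{itemize}
\item[(H3)] $\forall\bar y(\sigma^*\alpha\to(\sigma\alpha)^*)$ and $\forall\bar y(q_i\wedge[\sigma\alpha]_i^+\to\sigma^*\alpha\vee q_{i+1})$, for all $\alpha$ and $i\le n$.
\end{itemize}
Given (H1) and (H2), these hold at all upper states if and only if
\begin{equation}\label{agree}
m\Vdash\sigma^*\alpha\iff v_m\Vdash\sigma\alpha\qquad\mbox{for all upper $m$ and all $\alpha$.}
\end{equation}
A \emph{good model} is a G-model with countable domain, together with values for $\bar z$, in which all upper states force (H1)--(H3). These formulas do not contain $e$.

\medskip
{\it Step 2: a new substitution.} Put
\[
\Lambda=\bigwedge_\alpha\forall\bar y\,\Bigl((e\to(\sigma\alpha)^\circ)\to(e\to(\sigma\alpha)^*)\vee e\Bigr).
\]
In a good model, for each lower state $u$, define
\[
\V_u=\{v_m\mid m\ge u,\ m\mbox{ is upper, and }(u\nVdash\Lambda\mbox{ or }m\nVdash p)\}.
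\]
Since $\Lambda$ persists, these sets decrease as $u$ increases. So the lower states form a scaffold. The formula $\Lambda$ lets us omit the states forcing $p$ only when this makes no difference to the $\sigma\alpha$. That is,
\begin{equation}\label{omit}
\mbox{all views in $\V_u$ force $\sigma\alpha$}\iff v_m\Vdash\sigma\alpha\mbox{ for all upper }m\ge u.
\end{equation}
Moreover, for any $B$ of depth at most $k$, all views in $\V_u$ force $B$ just when $u$ forces
\[
B^\sharp=(e\to B^*)\vee(\Lambda\wedge(e\to B^\circ)).
\]

Define $B^\flat$ to be $e$ if $B$ is an atom or $\bot$. Let $\flat$ commute with $\wedge,\vee,\forall,\exists$, and put
\[
(B\to C)^\flat=e\vee\bigl((B^\flat\to C^\flat)\wedge(B\to C)^\sharp\bigr).
\]
By induction on $B$, every upper state forces $B^\flat$, and a lower state $u$ forces $B^\flat$ just when $u\models B$ in the scaffold. Now define a substitution $\tau$ by
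\[
\tau P=(\sigma P)^\flat\wedge(e\to(\sigma P)^*).
\]
We claim that in every good model, for upper $m$ and lower $u$,
\begin{equation}\label{key}
m\Vdash\tau\alpha\iff v_m\Vdash\sigma\alpha,\qquad\quad u\Vdash\tau\alpha\iff u\models\sigma\alpha.
\end{equation}
The first equivalence follows from (\ref{agree}), since $\tau P$ and $\sigma^*P$ agree on upper states. We prove the second by induction on $\alpha$.

If $\alpha$ is atomic, $u\Vdash\tau\alpha$ means that $u\models\sigma\alpha$ and that $v_m\Vdash\sigma\alpha$ for all upper $m\ge u$. The second condition follows from the first by (\ref{persist}) and (\ref{omit}). The pointwise cases are immediate.

For an implication, $u\Vdash\tau(\alpha\to\beta)$ means that the implication holds materially at all lower states above $u$, and is forced at all upper states above $u$. By the inductive assumption, the first condition says that $u'\models\sigma\alpha$ implies $u'\models\sigma\beta$ for all lower $u'\ge u$. By the first equivalence and (\ref{omit}), the second says that all views in $\V_u$ force $\sigma(\alpha\to\beta)$. Together they say that $u\models\sigma(\alpha\to\beta)$. This proves (\ref{key}).

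\medskip
{\it Step 3: using admissibility.} Since the $\sigma\pi_j$ are safe, (\ref{key}) shows that the $\tau\pi_j$ hold throughout every good model. G-models with values for $\bar z$ are two-sorted first-order structures, in which forcing of a fixed formula is first-order definable. By the L\"owenheim--Skolem and compactness theorems, there is a finite conjunction $H$ of formulas from (H1)--(H3) with this property: whenever $e\to H$ holds throughout a G-model, for given values of $\bar z$, so do all the $\tau\pi_j$.

Obtain $\tau'$ from $\tau$ by replacing $e$ with $e\wedge H$. Then each $\tau'\pi_j$ is valid. Indeed, given a G-model and values for $\bar z$, reinterpret $e$ as $e\wedge H$. As $H$ does not contain $e$, the new model satisfies $e\to H$. So it satisfies $\tau\pi_j$, which means that the old model satisfies $\tau'\pi_j$.

By admissibility, $\tau'\kappa$ is valid. In a good model $e\wedge H$ is equivalent to $e$, so $\tau\kappa$ holds throughout. By (\ref{key}), $\sigma\kappa$ holds throughout the scaffold of every good model.

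\medskip
{\it Step 4: every scaffold arises in this way.} Let a scaffold $(X,U,(\V_u)_{u\in U})$ and values $\bar a$ for $\bar z$ be given. We build a G-model with domain $X$ by adding states to $U$. For each view $v=(w,f)$ occurring in the scaffold, add a separate copy of the ordered set $\{w'\mid w'\ge w\}$. Place the whole copy above exactly those $u$ with $v\in\V_u$. The resulting relation is a quasi-order, because the $\V_u$ decrease. Apply Lemma \ref{cone} to $w$ and $f\bar a$, and give the copy $m$ of $w'$ the view $v_m=(w',g_{w'}\circ f)$.

Make all letters false on $U$. At a copy $m$ of a state of level $i$, interpret them as follows:
\begin{itemize}
\item $e$ is true, $q_j$ is true just for $j\le i$, and $p$ is true unless $m$ is the least element of its copy;
\item $Y_j^+$ and $Y_j^-$ are both empty for $j>i$, and both total for $j<i$;
\item $[B]_i^+$ is defined by (\ref{view}), and $=_i^+$ holds of the pairs identified by the map of $v_m$;
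\item each $Y_i^-$ is the complement of $Y_i^+$.
\end{itemize}
These atoms persist, because levels strictly increase within each copy. The upper states are the added ones, and they force (H1). By (\ref{sym}), the $Y_i^+$ at $m$ are the inverse images of the relations of ${\cal A}_i$ under a surjection. Hence the upper states force (H2), and we may take the $v_m$ as the views of Step 1.

Any instance of $\sigma\alpha$ has at most $r$ individuals outside $\bar a$, so Lemma \ref{cone} applies to its image under $f$. We obtain (\ref{agree}) by induction on $\alpha$: use Part 1 of that lemma for atoms, Part 2 for implications, and Lemma \ref{pointwise} for $\forall$. So the model is good.

The upper states above $u$ that do not force $p$ are the least elements of the copies, and their views are exactly the members of the given set $\V_u$. By Lemma \ref{cone}(1), if these views force $\sigma\alpha$, then so do the views of all upper states above $u$. Thus $\Lambda$ holds everywhere, and the scaffold of Step 2 is the given one. By Step 3, $\sigma\kappa(\bar a)$ holds throughout it. \qed

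\section{Refuting the subformula property}\label{ssub}

\begin{theorem}\label{main}
Let $r\ge1$ and $n\ge2$. The formula $\Theta_n$ is a theorem of \cd\ of depth $5$, but every $r$-derivation of it has depth at least $n-1$.
\end{theorem}

{\bf Proof.} Validity is Lemma \ref{valid}. In an $r$-derivation of depth at most $k=n-2$, every member is safe: generalization preserves safety by definition, and the other steps do so by Lemma \ref{admissible}. Thus every member is forced by the view $(w_0,{\rm id})$ under all assignments. By Lemma \ref{refute}, $\Theta_n$ is not a member. \qed

\begin{theorem}\label{noncomp}
Let $r\ge1$. There is no total computable function $f$ such that every theorem $A$ of \cd\ has an $r$-derivation of depth at most $f(A)$.
\end{theorem}

{\bf Proof.} For each Turing machine $T$, the standard first-order coding of computations effectively gives a formula $\chi_T(a,b)$. It says that $S$ is the successor relation of a discrete linear order from $a$ to $b$, that this order indexes the times and tape cells of the run of $T$ on the empty tape, and that the run first halts at time $b$. We replace equality by a congruence, and use no letter of $\Gamma$ except $S$. If $T$ halts in exactly $n$ steps, then:
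\begin{itemize}
\item[(i)] every classical model of $\chi_T(a,b)$ has an $S$-path of length $n$ from $a$ to $b$;
\item[(ii)] $\chi_T(t_0,t_n)$ has a model on $\{t_0,\dots,t_n\}$ in which $S=\{(t_j,t_{j+1})\mid j<n\}$.
\end{itemize}
Let $N$ be a new unary letter. Let $\chi'_T$ be the conjunction of $Na$, $Nb$, the relativization of $\chi_T$ to $N$, and the formulas $\forall\bar x(Y\bar x\vee\neg Y\bar x)$, where $Y$ is $N$ or a letter of $\chi_T$. Put
\[
\Theta_T=\Gamma(a,b)\wedge\chi'_T\to Qa.
\]

Suppose that $T$ halts in exactly $n\ge2$ steps. Above a state of a G-model that forces $\chi'_T$, the letters of $\chi'_T$ have fixed extensions, so $\chi'_T$ is evaluated classically. By (i) and Lemma \ref{valid}, $\Theta_T$ is valid. On the other hand, in clause 5 of Definition \ref{model} we may interpret $N$ as $F$, and the other letters of $\chi_T$ as in (ii). Then $w_0$ does not force $\Theta_T(t_0,t_n)$. As in Theorem \ref{main}, every $r$-derivation of $\Theta_T$ has depth at least $n-1$.

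Given $f$, a halting machine $T$ would therefore halt within $f(\Theta_T)+1$ steps, and the halting problem would be decidable. \qed

\begin{corollary}
Consider a sequent or hypersequent calculus that has finitely many schematic rules, each preserving validity, and proves all theorems of \cd. It does not have the subformula property. Indeed, no computable function of the end formula bounds the depth of the formulas needed in a proof. For a calculus of nested sequents, no computable function bounds both this depth and the nesting of the sequents.
\end{corollary}

{\bf Proof.} By Section \ref{smodel}, proofs translate into $r$-derivations for some fixed $r$. The translation increases depth by at most the nesting of the sequents plus a constant. Subformulas of $A$, with any variables substituted, are no deeper than $A$. Now apply Theorems \ref{main} and \ref{noncomp}. \qed

The model also gives information about the Barcan formula $\forall x\Box B\to\Box\forall xB$. In the depth of a modal formula, count only boxes and blocks of like quantifiers.

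\begin{corollary}
There is a constant $d$ such that, for every $k$, some theorem of quantified {\bf S4} with the Barcan formula has depth at most $d$, but is not derivable in quantified {\bf S4} from Barcan instances of depth at most $k$.
\end{corollary}

{\bf Proof.} Take $r=1$ and $n=k+2$. The G\"odel--Tarski translation of $\Theta_n$ is such a theorem, with depth bounded independently of $n$. Read $\M$ as an {\bf S4}-model with increasing domains; the translation fails at $w_0$. The proof of Lemma \ref{local} applies to modal formulas, with $\Box$ treated like $\to$ and the Boolean connectives like $\wedge$. The proof of Lemma \ref{pointwise}, applied to $\Box B$, then shows that Barcan instances of depth at most $k$ hold at $w_0$. At all other states they hold because the domain is constant. \qed

\section{Refuting interpolation in extended languages}\label{sint}

An \emph{operator} of type $(m_1,\dots,m_l)$ is a class $O$ of structures
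\[
(K,\le,w,X,R_1,\dots,R_l),\qquad w\in K,\quad R_j\subseteq K\times X^{m_j},
\]
closed under isomorphism. Its \emph{arity} is the greatest $m_j$, or $0$ if $l=0$. It forms formulas $O\bar x_1\dots\bar x_l(B_1,\dots,B_l)$, where $\bar x_j$ has length $m_j$ and is bound in $B_j$. In a G-model with states $K$ and domain $X$, such a formula is forced at $w$ if the displayed structure belongs to $O$, where $R_j$ is the set of $(w',\bar d)$ such that $w'$ forces $B_j(\bar d)$.

We require neither definability nor persistence. The connectives and quantifiers of $L$ are operators of arity at most $1$. So are co-implication, classical negation, and the modal and tense operators. Let $L_r$ be the language with equality and all operators of arity at most $r$.

As before, let $r\ge1$ and $s=r+1$, and let $\bar x$ have length $s$. Put
\begin{align*}
\Phi&=\forall yz\,\exists\bar x(Ey\bar x\wedge Ez\bar x)\ \wedge\ \neg\forall y\exists\bar x(Ey\bar x\wedge P\bar x),\\
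\Psi&=\forall\bar x(T_1\bar x\vee T_2\bar x)\to\neg\forall\bar x(T_1\bar x\to P\bar x)\vee\neg\forall\bar x(T_2\bar x\to P\bar x).
\end{align*}
Their only common letter is $P$.

\begin{lemma}\label{validtwo}
$\Phi\to\Psi$ is valid.
\end{lemma}

{\bf Proof.} Suppose that $w$ forces $\Phi$ and $\forall\bar x(T_1\bar x\vee T_2\bar x)$, and that for $i=1,2$ some $w_i\ge w$ forces $\forall\bar x(T_i\bar x\to P\bar x)$. By $\Phi$, there are $a_i$ with $w_i\nVdash\exists\bar x(Ea_i\bar x\wedge P\bar x)$. Choose $\bar d$ with $w\Vdash Ea_1\bar d\wedge Ea_2\bar d$. For some $i$ we have $w\Vdash T_i\bar d$. Then $w_i\Vdash Ea_i\bar d\wedge P\bar d$, a contradiction. \qed

A family $H$ of $s$-element subsets of $\mathbb N$ is \emph{generic} if, for every finite $X\subseteq\mathbb N$ and every family ${\cal Y}$ of $r$-element subsets of $X$, there are infinitely many $z\notin X$ such that
\[
Y\cup\{z\}\in H\iff Y\in{\cal Y}\qquad\mbox{for all $r$-element }Y\subseteq X.
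\]
A random family is almost surely generic, and the complement of a generic family is generic. By back-and-forth, if two generic families agree on the subsets of a finite set $X$, then some permutation fixing $X$ pointwise carries one to the other.

Partition $\mathbb N$ into $s$-element \emph{blocks} $b_0,b_1,\dots$. Deleting any set of blocks from a generic family leaves it generic. This is because, for a given $X$, only the finitely many $z$ in blocks meeting $X$ are affected. Let ${\cal H}_2$ be the set of all generic families, and ${\cal H}_1$ the set of those containing only finitely many blocks.

\begin{definition}
For $i=1,2$, the G-model ${\cal N}_i$ has domain $\mathbb N$. Its states are a root and, above it, pairwise incomparable \emph{leaves}, continuum many for each $H\in{\cal H}_i$. At all states, $P$ holds of the tuples with a repetition. At a leaf for $H$, it also holds of the tuples listing members of $H$.
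\end{definition}

\begin{lemma}\label{equiv}
Let $B(\bar a)$ be a sentence of $L_r$ whose only predicate letter is $P$, and let $X$ be the set of entries of $\bar a$. Let $w,w'$ be states, each from either model. Suppose that both are roots, or that both are leaves whose families agree on the subsets of $X$. Then $w\Vdash B(\bar a)$ if and only if $w'\Vdash B(\bar a)$.
\end{lemma}

{\bf Proof.} We use induction on $B$. The atomic case is clear, so let $B$ be an operator applied to $B_1,\dots,B_l$. The \emph{trace} of a leaf is the set of members of its family that meet $X$. If $\bar d$ has length at most $r$, every $s$-element subset of $X\cup\bar d$ meets $X$. By the inductive assumption, leaves with the same trace agree on all the $B_j(\bar a,\bar d)$, and so do the two roots.

The two models have the same traces: deleting the blocks disjoint from $X$ turns a member of ${\cal H}_2$ into a member of ${\cal H}_1$ with the same trace. Each trace belongs to exactly continuum many leaves in each model. Hence, if $w,w'$ are roots, or leaves with the same trace, there is a bijection between the states of their models that preserves roots and traces and sends $w$ to $w'$. Together with the identity on $\mathbb N$, it is an isomorphism between the structures to which the operator is applied. So $w$ and $w'$ agree on $B(\bar a)$.

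For the remaining case, we may by the preceding paragraph replace $w,w'$ with leaves of ${\cal N}_2$ having the same families. A permutation fixing $X$ pointwise carries the first family to the second. It induces an automorphism of ${\cal N}_2$, which can be chosen to send $w$ to $w'$. All operators respect automorphisms, so the claim follows. \qed

\begin{theorem}\label{interp}
For every $r\ge1$, the implication $\Phi\to\Psi$ is a theorem of \cd\ with no interpolant in $L_r$. That is, no closed formula of $L_r$ in the letter $P$ alone is forced wherever $\Phi$ is forced, and only where $\Psi$ is forced. In particular, no extension of \cd\ by finitely many operators has interpolation.
\end{theorem}

{\bf Proof.} Expand ${\cal N}_1$ by letting $Em\bar x$ hold, at all states, when $\bar x$ lists a block $b_j$ with $j\ge m$. At each state only finitely many blocks satisfy $P$, so the root forces $\Phi$.

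Choose leaves of ${\cal N}_2$ for a generic family and for its complement. Expand ${\cal N}_2$ by letting $T_1$ and $T_2$ denote, at all states, the extensions of $P$ at these two leaves. The root then forces the antecedent of $\Psi$, but neither disjunct of its consequent.

An interpolant would be forced at the root of ${\cal N}_1$ and not at the root of ${\cal N}_2$, contrary to Lemma \ref{equiv}. \qed

The bound on arity cannot be dropped. The condition that some interpretation of $E$ makes $\Phi$ forced defines an operator of arity $r+1$, and this operator applied to $P$ is an interpolant.

\end{document}
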